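\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Nor}{\mathcal{N}}

\title{A short proof of the Berry--Esseen bounds\\ for compound Hawkes processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the Wasserstein bounds of Hillairet, Huang, Khabou and R\'eveillac for the compound Hawkes process. The compensator of this process splits over the Hawkes--Oakes clusters just as the process does, so the Hawkes martingale at a fixed time is a centred compound Poisson variable. One Stein inequality and the third moment of the cluster size then give the rate $T^{-1/2}$, with an explicit constant, for every subcritical kernel with a finite first moment. Random and deterministic centring are treated together. The same Stein inequality contains the general bound for Hawkes functionals.
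\end{abstract}

\section{Introduction}

A Hawkes process \cite{Hawkes} is a counting process $H$ in which every event raises the rate of later ones. Its intensity is
$$\lambda_t=\mu+\int_{(0,t)}\Phi(t-s)\,dH_s ,$$
with a baseline $\mu>0$ and a kernel $\Phi\geq0$. It is a standard model for aftershocks, order flows and contagious insurance claims. In insurance one studies the compound process $X_t=\sum_{i\le H_t}Y_i$, where the $Y_i$ are iid with mean $m$ and independent of $H$. Its long-term fluctuations are described by
\begin{equation}\label{eq:F}
F_T:=\frac{X_T-m\int_0^T\lambda_t\,dt}{\sqrt T}
\qquad\text{and}\qquad
\widetilde F_T:=\frac{X_T-\E[X_T]}{\sqrt T}.
\end{equation}
For $X=H$ and $\|\Phi\|_1<1$, both variables are asymptotically Gaussian, with different variances \cite{BDHM}.

\medskip\noindent
The speed of this convergence has mostly been studied by the Malliavin--Stein method \cite{NP,PSTU}, which Torrisi \cite{Torrisi} adapted to processes with a stochastic intensity. Hillairet, Huang, Khabou and R\'eveillac proved a general Wasserstein bound for Hawkes functionals \cite[Theorem 3.4]{HHKR}. They deduced the rate $T^{-1/2}$ for $F_T$ up to a remainder term (Theorem 3.10 there). For exponential and Erlang kernels they controlled this remainder (Theorem 3.12) and obtained the same rate for $\widetilde F_T$ when $X=H$ (Theorem 3.13). Khabou, Privault and R\'eveillac \cite{KPR} reached all kernels with a finite first moment. The method has since been extended to non-linear Hawkes processes \cite{CMR} and to the integrated intensity \cite{Massat}.

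These proofs add a point to the Poisson measure that drives $H$ and analyse the cascade it sets off. In \cite{KPR}, the simplest proof for $F_T$ that we know, this takes a commutation formula, a comparison principle for the perturbed intensity, an orthogonality lemma, moment estimates for the cascade, and an estimate on the fluctuations of $\int_0^T\lambda_t\,dt$.

\medskip\noindent
The work closest to ours is that of Khabou and Torrisi \cite{KT}. They use the cluster representation of Hawkes and Oakes \cite{HO} to write $X_T$ as a Poisson integral with a deterministic integrand, and so obtain a simple bound for $(X_T-\E[X_T])/\sqrt{\Var X_T}$. We borrow this idea from them. Clusters had been used earlier for qualitative limit theorems, see for instance \cite{BWZ}. A bound for the standardised $X_T$ does not give one for $F_T$, because the random centring itself fluctuates at the order $\sqrt T$.

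\medskip\noindent
We add two observations. First, the compensator is also a sum over clusters. Hence $F_T$ is \emph{exactly} a centred compound Poisson variable, and none of the five steps listed above is needed. Second, a cluster cannot last longer than the sum of its parent-to-child delays. This single inequality compares the variances of both variables in \eqref{eq:F} with their limits. The outcome is Theorem \ref{th:rate}, which contains the three Berry--Esseen theorems of \cite{HHKR}. The general bound of \cite{HHKR} is Theorem \ref{th:general}. Its proof is the usual Stein computation, run directly from Mecke's formula, and we claim no new idea for it. No result of \cite{HHKR}, \cite{KPR} or \cite{KT} is used.

The statements printed in \cite{HHKR} need three corrections. The general bound needs factors depending on the target variance. The jumps need a third moment, which the proof in \cite{HHKR} already uses. Finally, the constants depend on $\mu$. Remarks \ref{rk:gamma}, \ref{rk:third} and \ref{rk:sharp} show that none of these can be avoided.

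\medskip\noindent
Section \ref{sec:prelim} recalls the classical tools. The two theorems are proved in Section \ref{sec:main}. The Appendix contains the elementary facts about clusters.

\section{Notations and preliminaries}\label{sec:prelim}

Throughout, $\mu>0$, the kernel $\Phi:\R_+\to\R_+$ is bounded and measurable with $a:=\|\Phi\|_1<1$, and $\nu$ is a probability measure on $\R$ with $\nu(\{0\})=0$. When they exist, we write
$$m:=\int x\,\nu(dx),\qquad \vartheta^2:=\int x^2\,\nu(dx),\qquad m_3:=\int|x|^3\,\nu(dx).$$

\subsection{Elements of analysis on the Poisson space}

Let $\eta$ be a Poisson measure with $\sigma$-finite intensity $\rho$. Mecke's formula \cite[Theorem 4.1]{LP} states that
\begin{equation}\label{eq:Mecke}
\E\int g(\eta,z)\,\eta(dz)=\E\int g(\eta+\delta_z,z)\,\rho(dz)
\end{equation}
for measurable $g\ge0$, and hence for signed $g$ when either side converges absolutely. For deterministic $w\in L^1(\rho)\cap L^2(\rho)$, the variable $\int w\,d\eta$ has mean $\int w\,d\rho$ and variance $\int w^2\,d\rho$. For a functional $F$ of $\eta$ we set $D_zF:=F(\eta+\delta_z)-F(\eta)$.

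\subsection{Two representations of the compound Hawkes process}\label{sec:rep}

The first representation is the Poisson embedding \cite{BM}, which we take as the definition. Let $N$ be a Poisson measure on $\R_+^2\times\R$ with intensity $dt\,d\theta\,\nu(dx)$. Going forward in time, accept an atom $(t,\theta,x)$ if $\theta\le\lambda_t$, where
\begin{equation}\label{eq:lambda}
\lambda_t=\mu+\sum_{s<t}\Phi(t-s)
\end{equation}
and the sum runs over the times already accepted. At an accepted atom, $H$ jumps by $1$ and $X$ jumps by $x$. There is no explosion: stopping at the $n$-th jump gives $\E[H_T\wedge n]\le\mu T+a\,\E[H_T\wedge n]$, so $\E[H_T]\le\mu T/(1-a)$. When $\vartheta<\infty$, the martingale isometry for the compensated integral of $x\ind_{\{\theta\le\lambda_t\}}$ gives
\begin{equation}\label{eq:iso}
\E[F_T]=0,\qquad \E[F_T^2]=\vartheta^2\,\E[H_T]/T .
\end{equation}

The second representation groups the events into families.

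\begin{definition}[Cluster]
Take a Galton--Watson tree with one ancestor and Poisson($a$) offspring, and let $K$ be its size. The ancestor is born at time $0$. Every other individual is born after its parent, with a delay of density $\Phi/a$. Every individual carries a mark with law $\nu$. Given the tree, all delays and marks are independent. The \emph{cluster} is the list $c=(\tau_i,y_i)_{i\le K}$ of birth times and marks. We denote its law by $Q$ and set $K(u):=\#\{i:\tau_i\le u\}$. If $a=0$, the cluster consists of the ancestor alone.
\end{definition}

\begin{prop}[Hawkes and Oakes \cite{HO}]\label{prop:HO}
Let $\eta$ be a Poisson measure of pairs $(t,c)$, $t\ge0$, with intensity $\rho:=\mu\,dt\otimes Q$. The points $(t+\tau_i,y_i)$, for $(t,c)\in\eta$ and $i\le K$, have the same law as the set of jump times and jump sizes of $X$.
\end{prop}

\noindent For completeness, the short proof is recalled in the Appendix.

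\subsection{Elements on Stein's method}

The Wasserstein distance $d_W(F,G)$ is the supremum of $|\E[h(F)]-\E[h(G)]|$ over $1$-Lipschitz functions $h$. Let $G\sim\Nor(0,\gamma^2)$ with $\gamma>0$. For each such $h$ there is a bounded $C^1$ function $f$ such that
\begin{equation}\label{eq:Stein}
\gamma^2f'(x)-xf(x)=h(x)-\E[h(G)],\qquad \|f'\|_\infty\le\frac1\gamma,\qquad f'\text{ is }\frac{2}{\gamma^2}\text{-Lipschitz}.
\end{equation}
For $\gamma=1$ this is \cite[Lemma 2.4]{CGS}. In general, solve the case $\gamma=1$ for the test function $h(\gamma\,\cdot)/\gamma$ and evaluate the solution at $x/\gamma$.

\section{Main results}\label{sec:main}

\subsection{The general result}

Both theorems rest on the following inequality, whose argument goes back to \cite{PSTU} and \cite{Torrisi}.

\begin{lemma}\label{lem:Stein}
Let $\eta$ be a Poisson measure with $\sigma$-finite intensity $\rho$. Let $u_z=u(\eta,z)$ be measurable, with $\E\int|u|\,d\rho<\infty$ and $D_zu_z=0$ almost everywhere. Set $F:=\int u\,d\eta-\int u\,d\rho$. Then, for every $\gamma>0$,
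$$d_W\big(F,\Nor(0,\gamma^2)\big)\le\frac1\gamma\,\E\left|\gamma^2-\int u_z\,D_zF\,\rho(dz)\right|+\frac1{\gamma^2}\,\E\int|u_z|\,|D_zF|^2\,\rho(dz).$$
\end{lemma}

\begin{proof}
We may assume that the last term is finite. Then $u\,DF$ is integrable, by the Cauchy--Schwarz inequality. Take $h$ and $f$ as in \eqref{eq:Stein}. Since $f$ is bounded, \eqref{eq:Mecke} applies to $g=f(F)u_z$ and gives
$$\E[Ff(F)]=\E\int u_z\big(f(F+D_zF)-f(F)\big)\,\rho(dz).$$
The difference in the integrand equals $f'(F)D_zF$ up to an error of at most $|D_zF|^2/\gamma^2$. Insert this in $\E[h(F)]-\E[h(G)]=\E[\gamma^2f'(F)-Ff(F)]$ and use $|f'|\le1/\gamma$.
\end{proof}

\begin{theorem}\label{th:general}
Let $Z=(Z_{(t,x)})$ be predictable for the filtration of $X$, with $\E\int|Z_{(t,x)}|\lambda_t\,dt\,\nu(dx)<\infty$, and set
$$F:=\int Z_{(t,x)}\ind_{\{\theta\le\lambda_t\}}\,N(dt,d\theta,dx)-\int Z_{(t,x)}\lambda_t\,dt\,\nu(dx).$$
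Then, for every $\gamma>0$,
\begin{align*}
d_W\big(F,\Nor(0,\gamma^2)\big)\le{}&\frac1\gamma\,\E\left|\gamma^2-\int Z_{(t,x)}\,\lambda_t\,D_{(t,\lambda_t,x)}F\,dt\,\nu(dx)\right|\\
&+\frac1{\gamma^2}\,\E\int|Z_{(t,x)}|\,\lambda_t\,|D_{(t,\lambda_t,x)}F|^2\,dt\,\nu(dx).
\end{align*}
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:Stein} to $\eta=N$ and $u=Z_{(t,x)}\ind_{\{\theta\le\lambda_t\}}$. This integrand depends only on the atoms before time $t$, so an atom added at time $t$ does not change it. An added atom $(t,\theta,x)$ with $\theta\le\lambda_t$ is accepted, after which the construction of Section \ref{sec:rep} never uses $\theta$ again. As $F$ is a functional of the path of $X$, it follows that $D_{(t,\theta,x)}F=D_{(t,\lambda_t,x)}F$ for all $\theta\le\lambda_t$. Integrating in $\theta$ produces the factors $\lambda_t$.
\end{proof}

\begin{remark}\label{rk:gamma}
This is \cite[Theorem 3.4]{HHKR}. There $F$ is defined through a divergence operator whose domain lies in $L^1$ (Definitions 2.5 and 2.7 of that paper). We keep this integrability condition and drop the additional square-integrability conditions.

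The bound is printed there without the factors $1/\gamma$ and $1/\gamma^2$. That form follows from Theorem \ref{th:general} when $\gamma\ge1$, and it is false for small $\gamma$. Indeed, take $\Phi=0$, $\mu=1$, $\nu=\delta_1$ and $Z=\gamma\ind_{\{t\le1\}}$. The two expectations equal $0$ and $\gamma^3$, while the distance equals $\gamma\,d_W(H_1-1,\Nor(0,1))$.
\end{remark}

\subsection{Application to the Hawkes process}

\subsubsection{Quantitative limit theorems}

The limiting variances of $F_T$ and $\widetilde F_T$ are, respectively,
$$\varsigma^2:=\frac{\mu\vartheta^2}{1-a}\qquad\text{and}\qquad
\widetilde\varsigma^{\,2}:=\frac{\mu(\vartheta^2-m^2)}{1-a}+\frac{\mu m^2}{(1-a)^3}.$$
The kernel enters the bound only through
$$\kappa:=\frac{1+2a}{(1-a)^5}\qquad\text{and}\qquad \ell_T:=\frac1a\int_0^\infty(u\wedge T)\,\Phi(u)\,du,$$
with $\ell_T:=0$ if $a=0$. These are the third moment of the cluster size and the mean of a delay truncated at $T$.

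\begin{theorem}\label{th:rate}
Assume $m_3<\infty$. For every $T>0$,
$$\max\Big\{d_W\big(F_T,\Nor(0,\varsigma^2)\big),\ d_W\big(\widetilde F_T,\Nor(0,\widetilde\varsigma^{\,2})\big)\Big\}
\le\kappa\left(\frac{8m_3}{\vartheta^2\sqrt T}+\vartheta\sqrt\mu\,\frac{\ell_T}{T}\right).$$
\end{theorem}

\begin{proof}
\textbf{Step 1: both variables are compound Poisson.}
Let $A(u):=\int_0^u\Phi\in[0,1)$ and $b\in\{m,0\}$. Integrating \eqref{eq:lambda} gives
$$V:=X_T-b\int_0^T(\lambda_t-\mu)\,dt=\sum_{(s,x):\,s\le T}\big(x-bA(T-s)\big),$$
where $(s,x)$ runs over the jump times and sizes of $X$. The variable $W:=(V-\E[V])/\sqrt T$ equals $F_T$ if $b=m$ and $\widetilde F_T$ if $b=0$. Now group the terms by cluster. By Proposition \ref{prop:HO}, $V$ has the law of $\int w\,d\eta$, where
$$w(t,c):=\sum_{i:\,t+\tau_i\le T}\big(y_i-bA(T-t-\tau_i)\big).$$
The function $w$ is deterministic, vanishes for $t>T$, and satisfies $|w|^3\le K^2\sum_{i\le K}(|y_i|+|m|)^3$. The marks are independent of $K$, and $\E[K^3]=\kappa$ by Lemma \ref{lem:cluster}. Since $|m|^3\le m_3$, we get $\int|w|^3d\rho\le8\kappa m_3\mu T$.

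Apply Lemma \ref{lem:Stein} with $u=w/\sqrt T$. Here $D_zF=u_z$ and $\int u^2d\rho=\Var W=:v$. Thus, for every $\gamma>0$,
\begin{equation}\label{eq:step1}
d_W\big(W,\Nor(0,\gamma^2)\big)\le\frac{|\gamma^2-v|}{\gamma}+\frac{8\kappa m_3\mu}{\gamma^2\sqrt T}.
\end{equation}

\noindent\textbf{Step 2: the variances.}
Set $k_p:=\frac1T\int_0^T\E[K(u)^p]\,du$ for $p=1,2$. Proposition \ref{prop:HO} gives $\E[H_T]=\mu Tk_1$. If $b=m$, we read $v$ from \eqref{eq:iso}. If $b=0$, then $w$ is a sum of $K(T-t)$ independent marks and we use $v=\frac1T\int w^2d\rho$. This yields
$$v=\mu\vartheta^2k_1\quad(b=m),\qquad\qquad v=\mu(\vartheta^2-m^2)k_1+\mu m^2k_2\quad(b=0).$$
In both cases $v$ is a combination of $k_1$ and $k_2$ with non-negative weights of sum $\mu\vartheta^2$. Let $\gamma^2$ be the same combination of $\E[K]$ and $\E[K^2]$. By Lemma \ref{lem:cluster}, $\gamma^2$ equals $\varsigma^2$ if $b=m$ and $\widetilde\varsigma^{\,2}$ if $b=0$, and
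$$\gamma^2\ge\mu\vartheta^2,\qquad 0\le\gamma^2-v\le\mu\vartheta^2\kappa\,\ell_T/T .$$
Inserting these bounds in \eqref{eq:step1} completes the proof.
\end{proof}

\begin{corollary}\label{cor:rate}
Assume $m_3<\infty$ and $\int_0^\infty u\Phi(u)\,du<\infty$, and let $\ell:=\lim_{T\to\infty}\ell_T$ be the mean delay. For every $T>0$, both distances in Theorem \ref{th:rate} are at most
$$\frac{\kappa}{\sqrt T}\left(\frac{8m_3}{\vartheta^2}+\vartheta\sqrt{\mu\ell}\right).$$
\end{corollary}

\begin{proof}
We have $\ell_T\le\min(\ell,T)\le\sqrt{\ell T}$.
\end{proof}

\noindent
The bound for $F_T$ is \cite[Theorem 3.10]{HHKR} without its remainder term. It contains \cite[Theorem 3.12]{HHKR}, since $\ell=1/\beta$ for the exponential kernel $\alpha e^{-\beta u}$ and $\ell=2/\beta$ for the Erlang kernel $\alpha ue^{-\beta u}$. For $\nu=\delta_1$ we have $\E[X_T]=\int_0^T\E[\lambda_t]\,dt$ and $\widetilde\varsigma^{\,2}=\mu/(1-a)^3$, so the bound for $\widetilde F_T$ contains \cite[Theorem 3.13]{HHKR}.

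\subsubsection{On the assumptions}

The two remarks below play no part in the proofs.

\begin{remark}\label{rk:third}
The rate is stated in \cite{HHKR} and \cite{KPR} for jumps with two moments. This is not enough, whatever the kernel. Take $\nu(dx)=\frac54|x|^{-7/2}\ind_{\{|x|\ge1\}}dx$. Then $\vartheta<\infty$ and $m=0$, so the remainder in \cite[Theorem 3.10]{HHKR} vanishes. Let $\varphi(s):=\int\cos(sx)\,\nu(dx)$. The function $\cos y-1+y^2/2$ is non-negative, and it exceeds $1$ for $|y|\ge4$. Hence $\varphi(s)\ge1-\vartheta^2s^2/2+(s/4)^{5/2}$ for $0<s\le4$. By Jensen's inequality and $\E[H_T]\le\mu T/(1-a)$, there is $\varepsilon>0$ such that, for large $T$,
$$\E[\cos F_T]=\E\big[\varphi(T^{-1/2})^{H_T}\big]\ge\varphi(T^{-1/2})^{\mu T/(1-a)}\ge e^{-\varsigma^2/2}+\varepsilon T^{-1/4}.$$
Since $\cos$ is $1$-Lipschitz, $d_W(F_T,\Nor(0,\varsigma^2))\ge\varepsilon T^{-1/4}$.
\end{remark}

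\begin{remark}\label{rk:sharp}
The term $\sqrt\mu\,\ell_T/T$ is also needed. Take $b=m$. Counting only the ancestor's children gives $\E[K-K(u)]\ge\int_u^\infty\Phi$, hence $\varsigma^2-v\ge\mu\vartheta^2a\,\ell_T/T$. The test function $|x|$ shows that $\Nor(0,v)$ and $\Nor(0,\varsigma^2)$ are at distance at least $(\varsigma^2-v)/(\varsigma\sqrt{2\pi})$. Using \eqref{eq:step1} with $\gamma^2=v\ge\mu\vartheta^2$, we get
$$d_W\big(F_T,\Nor(0,\varsigma^2)\big)\ge a\vartheta\sqrt{\frac{\mu(1-a)}{2\pi}}\;\frac{\ell_T}{T}-\frac{8\kappa m_3}{\vartheta^2\sqrt T}.$$
So for $a>0$ the constant in Corollary \ref{cor:rate} must depend on $\mu$. Moreover, when $m_3<\infty$, the rate $T^{-1/2}$ holds for $F_T$ if and only if $\ell_T=O(\sqrt T)$.
\end{remark}

\noindent\textbf{Conclusion.} For a linear Hawkes process, the Berry--Esseen bounds reduce to the bound for a compound Poisson variable and to the third moment of a Galton--Watson tree. The reduction relies on the branching structure, so it does not replace the Malliavin calculus in the non-linear setting of \cite{CMR}.

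\section{Appendix}

\subsection{Estimates for one cluster}

The moments below are those of the Borel distribution. For related bounds on the length of a cluster, see \cite{MR}.

\begin{lemma}\label{lem:cluster}
We have $\E[K]=(1-a)^{-1}$, $\E[K^2]=(1-a)^{-3}$ and $\E[K^3]=\kappa$. Moreover, for $p=1,2$ and $T>0$,
$$0\le\int_0^T\E\big[K^p-K(u)^p\big]\,du\le\kappa\,\ell_T .$$
\end{lemma}

\begin{proof}
We may assume $a>0$. Let $K_n$ be the number of individuals in generations $0$ to $n$, and let $z:=e^{a-1}/a\in(1,1/a)$. Splitting the tree at the ancestor gives $\E[z^{K_{n+1}}]=z\exp\big(a\,\E[z^{K_n}]-a\big)$. By induction $\E[z^{K_n}]\le1/a$ for all $n$, so all moments of $K$ are finite.

The same splitting shows that $K-1$ is a sum of a Poisson($a$) number of independent copies of $K$. Its $j$-th cumulant is therefore $a\,\E[K^j]$, that is,
$$\E[K]-1=a\,\E[K],\qquad \Var K=a\,\E[K^2],\qquad \E\big[(K-\E[K])^3\big]=a\,\E[K^3].$$
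Solving these equations in turn gives the three moments.

Finally, let $\xi_1,\dots,\xi_{K-1}$ be the delays. Every birth time is a sum of some of them, so $K(u)=K$ as soon as $u\ge\sum_j\xi_j$. Hence
$$0\le\int_0^T\big(K^p-K(u)^p\big)\,du\le K^2\sum_{j<K}(\xi_j\wedge T).$$
Given the tree, the right-hand side has mean $K^2(K-1)\ell_T\le K^3\ell_T$.
\end{proof}

\subsection{The cluster representation on the half-line}

\begin{proof}[Proof of Proposition \ref{prop:HO}]
This is the standard construction, one generation at a time. Let $N^0,N^1,\dots$ be independent copies of $N$, and set $\lambda^0:=\mu$. Recursively, let $\Xi^n$ consist of the pairs $(t,x)$ for which $N^n$ has an atom $(t,\theta,x)$ with $\theta\le\lambda^n_t$, and set
$$\lambda^{n+1}_t:=\sum_{(s,x)\in\Xi^n,\ s<t}\Phi(t-s).$$
Given $\Xi^0,\dots,\Xi^n$, the process $\Xi^{n+1}$ is Poisson with intensity $\lambda^{n+1}_t\,dt\,\nu(dx)$. It is thus a superposition of independent broods, one for each point of $\Xi^n$. So $\Xi:=\bigcup_n\Xi^n$ has the law of the cluster process in the statement.

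The times in $\Xi$ are almost surely distinct, and their mean number in $[0,T]$ is at most $\mu T\sum_na^n<\infty$. In the filtration generated by all the $N^n$, the process $\Xi$ has compensator $\sum_n\lambda^n_t\,dt\,\nu(dx)$. The sum $\sum_n\lambda_t^n$ is the function \eqref{eq:lambda} of the past of $\Xi$, so this is also the compensator of $\Xi$ in its own filtration. The same description holds for the jumps of $X$. The law of a marked point process is determined by its compensator in its own filtration, viewed as a function of its past \cite[Theorem 3.4]{Jacod}. The two laws therefore coincide.
\end{proof}

\end{document}
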